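\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NV}{\mathrm{NV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Power savings for number variances of point processes on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G55. Secondary: 11K38, 43A90}
\keywords{Hyperuniformity, number variance, spherical diffraction, realizability}

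\begin{abstract}
The number variance of an invariant point process on real hyperbolic space $\Hn$ is known to be at least of the order of the volume along some sequence of radii. We show that at a prescribed radius this bound can fail by a power. For every $n\ge2$ and every large $R$ we construct an invariant point process of intensity one which is exactly Poisson in all balls of radius $(1-\varepsilon)R$, and whose number variance at radius $R$ is at most $\mathrm{Vol}(B_R)^{1-c}$. Conversely, the number variance of every point process is at least of order $\mathrm{Vol}(B_R)^{(n-1)/(n+1)}$ at all large radii. The construction is a case of a realization theorem: for long-range pair correlations of the critical size, positive-definiteness is the only constraint on the number variances, up to a power-saving error.
\end{abstract}

\maketitle

\section{Introduction}

A point process is \emph{hyperuniform}, in the sense of Torquato and Stillinger \cite{TS}, if the number of points in a large ball has variance of smaller order than the volume. Beck's theorem \cite{Beck} limits how small this variance can be in Euclidean space. Bj\"orklund and Byl\'ehn \cite{BB1} proved a hyperbolic analogue, which says that the variance is at least of volume order along some sequence of radii.

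Both bounds come from averaging over the radius, and neither applies to a given radius. The spherical transform of a ball has zeros, and the variance is small if the diffraction of the process is concentrated near them. Spectral theory does not forbid this. The difficulty is whether a \emph{point process} can have such a diffraction. To save a power of the volume, one must control a number of modes per particle that is itself a power of the volume, whereas a particle has only $n$ coordinates.

We show that in hyperbolic space this can be done, in every dimension. We also show that a power of the volume always remains.

\subsection{Point processes and number variances}

We write $|E|$ for the volume of $E\subset\Hn$ and $B_t(x)$ for closed balls, and we put
\[
B_t=B_t(o),\qquad V=|B_R|,\qquad \rho=\tfrac{n-1}{2},
\]
so that $V\asymp e^{2\rho R}$ for $R\ge1$. A point process is a random locally finite counting measure $X$ on $\Hn$. It is \emph{invariant} if its law $\mu$ is invariant under $G=\mathrm{SO}^\circ(1,n)$. Our invariant processes are locally square-integrable and have intensity one. The \emph{number variance} is $\NV_\mu(t)=\Var\, X(B_t)$. For the Poisson process it equals $|B_t|$, and by \cite{BB1} one always has
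\begin{equation}\label{eq:BB}
\limsup_{R\to\infty}\frac{\NV_\mu(R)}{|B_R|}>0 .
\end{equation}

\subsection{Number variances at a single radius}

Our main result is the following.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $\varepsilon>0$. There is a $c>0$ such that for every sufficiently large $R$ there is an invariant simple point process $\mu$ on $\Hn$ with the following properties.
\begin{enumerate}
\item Its restriction to any ball of radius $(1-\varepsilon)R$ is a Poisson process of intensity one.
\item $\NV_\mu(R)\le V^{1-c}$.
\end{enumerate}
\end{theorem}

In the opposite direction, there is a polynomial lower bound that requires no averaging.

\begin{theorem}\label{thm:lower}
Let $n\ge 2$ and $M\ge1$. There are $c_M,R_M>0$ such that every invariant point process $\mu$ on $\Hn$ of intensity one with $\E X(B_1)^2\le M$ satisfies
\[
\NV_\mu(R)\ge c_M V^{\frac{n-1}{n+1}},\qquad\forall\, R\ge R_M .
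\]
\end{theorem}

Thus, if $M$ is at least its Poisson value, the least number variance at radius $R$ among these processes lies between two powers of $V$ with exponents in $(0,1)$.

\begin{remark}\label{rem:modes}
For the process in Theorem \ref{thm:upper} and a suitable power $\Lambda$ of $V$, the diffraction measure gives mass $O(\Lambda^{-1})$ to a set that fills all but a fraction $O(\Lambda^{-1/2})$ of $[\Lambda,2\Lambda]$; see Subsection \ref{ss:modes}. The Poisson process gives this set mass of order $\Lambda^n$. So the number of suppressed modes per particle tends to infinity. The count of degrees of freedom that is used for disordered stealthy systems \cite{TZS} would allow only $n$.
\end{remark}

\begin{remark}
The process in Theorem \ref{thm:upper} depends on $R$, as the point sets in upper bounds for discrepancy usually depend on their size. In \cite{BB1} it is suggested that a single translation bounded process can have lower limit zero in \eqref{eq:BB}. We do not prove that statement, and we do not know whether a single process can save a power along a sequence of radii. We also do not determine the optimal exponent.
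\end{remark}

\subsection{Realization of pair correlations}

Suppose that an invariant process has pair correlation function $1+h(d(p,q))$. Then its number variance is
\[
\NV_h(t)=|B_t|+\int_{B_t}\int_{B_t}h(d(p,q))\,dp\,dq ,
\]
and $h$ must satisfy the following condition.

\begin{definition}
A continuous function $h:[0,\infty)\to\mathbb R$ is \emph{admissible} if
\[
\int f(p)^2\,dp+\iint h(d(p,q))f(p)f(q)\,dp\,dq\ge0
\]
for all bounded measurable real functions $f$ with bounded support.
\end{definition}

A correlation of size $V^{-1}$ already changes the variance at radius $R$ by an amount of order $V$. The next theorem says that at this size, and even a power beyond it, admissibility is all that is needed.

\begin{theorem}\label{thm:real}
Let $n\ge2$ and $\varepsilon>0$. There is a $c_0>0$ such that the following holds for $0<c\le c_0$ and all $R\ge R_0(n,\varepsilon,c)$. If $h$ is admissible and
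\begin{equation}\label{eq:hyp}
|h(t)|\le V^{c}\min\big(V^{-1},(1+t)e^{-\rho t}\big),\qquad\forall\, t\ge0,
\end{equation}
then there is an invariant simple point process $\mu$, Poisson of intensity one in every ball of radius $(1-\varepsilon)R$, such that
\[
\sup_{0\le t\le R}\big|\NV_\mu(t)-\NV_h(t)\big|\le V^{1-c}.
\]
\end{theorem}

The second term in \eqref{eq:hyp} is the decay of the Harish-Chandra $\Xi$-function, which bounds every normalized correlation with tempered spectrum. Theorem \ref{thm:upper} follows by taking for $h$ a smoothed version of the correlation defined by the radial Neumann spectrum of $B_R$.

To prove Theorem \ref{thm:real}, we cut $\Hn$ along disjoint hyperplanes into convex pieces, which form a tree. Each piece carries its own provisional configuration on its $R$-neighbourhood. This configuration is Poisson, except in an outer shell, where the numbers of points in large cells are read off from a Gaussian field with nearly the desired covariance. Adjacent pieces can be coupled so that their configurations agree exactly near the common hyperplane and have almost the same counts in the shell. A tree imposes no further compatibility conditions, so these couplings combine into one invariant process.

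\subsection*{Related works}

In Euclidean space the single radius problem goes back to Montgomery \cite{Mo}, who showed that two radii suffice for Beck's bound for discs. For lattices, Parnovski and Sobolev \cite{PS} found that the bound fails along a sequence of radii exactly when $n\equiv1 \pmod 4$; see also \cite{BB1}. Single radii on spheres and compact two-point homogeneous spaces are studied in \cite{BMS,BGGM}. We know of no earlier power saving in hyperbolic space. There, Lazag \cite{La} proved a volume-order lower bound at all radii for determinantal projection processes. Other geometries are treated in \cite{BB2,By}.

The classical sufficient conditions for realizability \cite{AS,KLS} are perturbative and need the intensity to be small compared with $1/\int|h|$. In our application $\int|h|$ is at least of order $V$.

Several ingredients of the proofs are old. Gluing consistent marginals along a tree goes back to Vorob'ev \cite{Vo}, and Bowen \cite{Bo} used the tree of a free group to construct packings of $\mathbb H^2$. Quantile couplings of cell counts with Gaussian variables are the basic step in \cite{KMT}. The frequency cutoff in the proof of Theorem \ref{thm:lower}, and the use of positivity there, are those of the classical error estimate for hyperbolic lattice points \cite{LP}.

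\section{Spherical analysis and diffraction}

We collect standard facts on spherical functions in Subsection \ref{ss:sph} and on diffraction measures in Subsection \ref{ss:diff}. Throughout the paper, $C$ denotes constants that depend only on $n$ and on a lattice fixed in Section \ref{s:walls}. Functions of $t\ge0$ are identified with radial functions on $\Hn$ and with kernels depending on $d(p,q)$.

\subsection{Spherical functions}\label{ss:sph}

Let $\omega_\lambda$ be the radial solution of $\Delta\omega=-(\rho^2+\lambda^2)\omega$ with $\omega(0)=1$, and put $\hat f(\lambda)=\int f\omega_\lambda$ for radial $f$. We refer to \cite{Ko} for the following. If $\lambda\in i[0,\rho]$, then $0<\omega_\lambda\le1$. If $\lambda$ is real, then $\omega_\lambda$ is positive-definite and
\begin{equation}\label{eq:Xi}
|\omega_\lambda(t)|\le\omega_0(t)\le C(1+t)e^{-\rho t}.
\end{equation}
In particular, the kernel $1_{\{d\le t\}}$ has norm at most $C(1+t)e^{\rho t}$ on $L^2(\Hn)$. The Abel transform maps the smooth radial functions supported in the open ball of radius $t$ onto the even functions in $C_c^\infty(-t,t)$. It preserves convolution and turns $\hat f$ into the ordinary Fourier transform.

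Put $\alpha=\pi\rho/2$. There are $a_n,b_n>0$ such that, uniformly for $\lambda,t,R\ge1$,
\begin{align}
\omega_\lambda(t)&=a_n(\lambda\sinh t)^{-\rho}\big(\cos(\lambda t-\alpha)+O(\lambda^{-1})\big),\label{eq:asy1}\\
\hat{1_{B_R}}(\lambda)&=b_n(\sinh R)^{\rho}\lambda^{-\rho-1}\big(\sin(\lambda R-\alpha)+O(\lambda^{-1})\big).\label{eq:asy2}
\end{align}
Indeed, $u=(\sinh t)^\rho\omega_\lambda$ solves $u''+\lambda^2u=\rho(\rho-1)(\sinh t)^{-2}u$, where the potential is integrable on $[1,\infty)$. The Harish-Chandra $c$-function is a constant times $(i\lambda)^{-\rho}(1+O(\lambda^{-1}))$, which gives \eqref{eq:asy1}. Then \eqref{eq:asy2} follows, because $\hat{1_{B_R}}(\lambda)$ is a constant times $(\sinh R)^n$ times the spherical function of $\mathbb H^{n+2}$ at $R$, see \cite{BB1}.

Fix a smooth even function $\psi$ that is positive on $(-1,1)$ and zero elsewhere. For $\Lambda\ge1$ let $\psi_\Lambda$ be the radial probability density proportional to $\psi(\Lambda t)$, and put $\phi_\Lambda=\psi_\Lambda*\psi_\Lambda$. Then
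\begin{equation}\label{eq:bump}
C^{-1}\Lambda^n1_{B_{1/\Lambda}}\le\phi_\Lambda\le C\Lambda^n1_{B_{2/\Lambda}},
\qquad
0\le\hat\phi_\Lambda(\lambda)\le C_N(1+|\lambda|/\Lambda)^{-N}
\end{equation}
for all $N$ and $\lambda\in[0,\infty)\cup i[0,\rho]$. Moreover, $\hat\phi_\Lambda(\lambda)\ge\frac14$ when $|\lambda|+\rho\le\Lambda/C$.

\subsection{Diffraction measures}\label{ss:diff}

An invariant point process has a \emph{diffraction measure} $\sigma$ on $[0,\infty)\cup i(0,\rho]$, see \cite{BB1,BB2}. It is a positive measure with
\[
\mathrm{Cov}(X(f),X(g))=\int\hat f\,\hat g\,d\sigma
\]
for bounded real radial functions $f,g$ with bounded support. Let $\nu$ be the reduced second moment measure, diagonal included. This is a positive radial measure on $\Hn$. If $d(o,y)=t$, then
\begin{equation}\label{eq:G}
G_\Lambda(t):=\int\phi_\Lambda(d(y,q))\,d\nu(q)=1+\int\hat\phi_\Lambda(\lambda)\,\omega_\lambda(t)\,d\sigma(\lambda).
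\end{equation}

\section{Walls in real hyperbolic spaces}\label{s:walls}

In Subsection \ref{ss:pieces} we cut $\Hn$ into pieces. In Subsection \ref{ss:slow} we show that the pairs of points whose geodesic stays long near one piece are negligible in operator norm.

\subsection{Walls and pieces}\label{ss:pieces}

For every $n\ge2$ there is a closed orientable hyperbolic manifold $\Gamma\backslash\Hn$ that contains an embedded closed totally geodesic hypersurface \cite{Mi}. Fix one. The lifts of the hypersurface form a locally finite family of disjoint hyperplanes, which we call \emph{walls}. The closures of the components of their complement are the \emph{pieces}. The pieces are the vertices of a tree whose edges are the walls.

A \emph{side} is an open half-space $H$ bounded by a wall $\partial H$. It is an \emph{outer side} of the piece $P$ if $\partial H\subset P$ and $H\cap P=\varnothing$. The outer sides partition $\Hn\setminus P$, and $d(p,P)=d(p,\partial H)$ for $p\in H$. For every side,
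\begin{equation}\label{eq:cross}
d(x,\partial H)+d(p,\partial H)\le d(x,p),\qquad\forall\, x\notin H,\ p\in H .
\end{equation}
We write $N_t(E)$ for the closed $t$-neighbourhood of $E$.

There are finitely many $\Gamma$-orbits of pieces. The stabilizer of a piece acts cocompactly on this convex set, and its limit set is not the whole sphere. Such a group has critical exponent less than $n-1$, see \cite{Su,Tu}. Hence there is a $\delta<2\rho$ such that
\begin{equation}\label{eq:thin}
P\cap B_u(z)\ \text{is covered by at most $Ce^{\delta u}$ unit balls}
\end{equation}
for all pieces $P$, all $z\in P$ and all $u\ge0$.

\begin{lemma}\label{lem:proj}
Let $z,z'$ be the nearest points to $p,q$ in a closed convex set. If $d(z,z')\ge1$, then
\[
d(p,z)+d(z,z')+d(z',q)\le d(p,q)+C .
\]
\end{lemma}

\begin{proof}
Call the three distances $a,u,b$. The angles at $z$ and $z'$ are at least $\pi/2$, so a computation in the hyperboloid model gives
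\[
\cosh d(p,q)\ge\cosh a\cosh b\cosh u-\sinh a\sinh b\ge\cosh a\cosh b\,(\cosh u-1). \qedhere
\]
\end{proof}

\subsection{Slow pairs}\label{ss:slow}

\begin{definition}
A pair $(p,q)$ is \emph{$L$-slow} if some piece $P$ satisfies
\[
d(p,P)+d(q,P)\le d(p,q)-L .
\]
\end{definition}

\begin{lemma}\label{lem:slow}
There are $s,\kappa>0$ such that, for all $t\ge0$ and all large $L$, the indicator function of the set of $L$-slow pairs with $d(p,q)\le t$ is a kernel of norm at most $C(1+t)^se^{\rho t-\kappa L}$ on $L^2(\Hn)$.
\end{lemma}

\begin{proof}
We first count the $\gamma\in\Gamma$ for which $(o,\gamma o)$ is $L$-slow and $d(o,\gamma o)\le t$. Let $P$ be a piece as in the definition, and let $z,z'$ be the nearest points of $P$ to $o$ and $\gamma o$. Let $a,u,b$ be the integer parts of $d(o,z)$, $d(z,z')$ and $d(z',\gamma o)$. The triangle inequality gives $u\ge L-1$, and Lemma \ref{lem:proj} gives $a+u+b\le t+C$.

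Given $a,u,b$, there are at most $Ce^{2\rho a}$ choices of $P$. By \eqref{eq:thin} there are then at most $Ce^{\delta u}$ choices of a unit ball containing $z'$, and finally at most $Ce^{2\rho b}$ choices of $\gamma$. Summing over $a,u,b$, the number of such $\gamma$ is at most
\begin{equation}\label{eq:count}
C(1+t)\,e^{2\rho t-(2\rho-\delta)L}.
\end{equation}

Let $D\ni o$ be a bounded fundamental domain. Let $f(\gamma)=1$ if $D\times\gamma D$ contains an $L$-slow pair at distance at most $t$, and $f(\gamma)=0$ otherwise. If $f(\gamma)=1$, then $(o,\gamma o)$ is $(L-C)$-slow and $d(o,\gamma o)\le t+C$. So $\|f\|_2^2$ obeys the bound \eqref{eq:count}.

Our kernel is $\Gamma$-invariant. Decomposing $L^2(\Hn)$ over the translates of $D$, we see that its norm is at most $|D|$ times the norm of convolution by $f$ on $\ell^2(\Gamma)$. By the rapid decay property of cocompact lattices in $G$ \cite{Jo}, the latter norm is at most $C(1+t)^{s_0}\|f\|_2$ for some $s_0=s_0(\Gamma)$. The lemma follows with $\kappa=\rho-\delta/2$.
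\end{proof}

\section{A Gaussian field adapted to the walls}\label{s:gauss}

In this section and the next we fix $h$ as in Theorem \ref{thm:real} and put
\[
K=V^c,\qquad L=A\log K,\qquad r=R-2L .
\]
The constant $A\ge4$ depends only on $n$ and $\Gamma$, and is chosen in the proof of Proposition \ref{prop:gauss}. We take $c_0$ so small that $r\ge(1-\varepsilon)R$ and $r\ge R/2$ for large $R$. The constants $C$ do not depend on $c$ or $h$. We assume that $R$ is large in terms of $c$, so that $R$ is smaller than any fixed positive power of $K$.

Say that $(p,q)$ is \emph{linked} if $d(p,q)\ge2R-L$ and $(p,q)$ is not $L$-slow. This relation is symmetric and $\Gamma$-invariant. Its main property is that
\begin{equation}\label{eq:nolink}
N_r(P)\times N_R(P)\ \text{contains no linked pair, for any piece $P$.}
\end{equation}
Indeed, if a pair in this set has $d(p,q)\ge2R-L$, then
\[
d(p,P)+d(q,P)\le2R-2L\le d(p,q)-L .
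\]

\begin{proposition}\label{prop:gauss}
There is a centered Gaussian process $W$, indexed by the bounded Borel subsets of $\Hn$ and with $\Gamma$-invariant law, such that the following holds.
\begin{enumerate}
\item $W$ is finitely additive, and $\E\, W(E)W(E')=|E\cap E'|$ whenever $E\times E'$ contains no linked pair.
\item For every ball $B$ of radius $t\le R$,
\[
\big|\E\, W(B)^2-\NV_h(t)\big|\le K^{-2}V\qquad\text{and}\qquad \E\, W(B)^2\le2KV .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=K^{-4}$ and $h_1=e^{-\eta d}h$. The kernel $e^{-\eta d}$ is positive-definite on $\Hn$ \cite{FH} and equals one on the diagonal. By Mercer's theorem it has the form $\sum_i\varphi_i(p)\varphi_i(q)$ on any compact set. Applying the admissibility of $h$ to the functions $f\varphi_i$ and summing, we see that $h_1$ is admissible.

Let $h_2(p,q)$ equal $h_1(d(p,q))$ on linked pairs and zero elsewhere. We estimate the operator norm of $h_1-h_2$ using \eqref{eq:hyp}. The pairs with $d<2R-L$ contribute at most
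\[
KV^{-1}\cdot CR\,e^{\rho(2R-L)}\le CKR\,e^{-\rho L}.
\]
By Lemma \ref{lem:slow}, the $L$-slow pairs contribute at most
\[
\sum_{j\ge0}K(2+j)e^{-(\rho+\eta)j}\cdot C(2+j)^se^{\rho(j+1)-\kappa L}\le CK\eta^{-s-2}e^{-\kappa L}.
\]
We fix $A$ so large that the sum of these two bounds is at most $\eta$ for large $R$. Then $(1+\eta)I+h_2\ge I+h_1\ge0$ as quadratic forms on bounded functions with bounded support. Let $W$ be the centered Gaussian process with covariance
\[
\E\, W(E)W(E')=|E\cap E'|+\frac{1}{1+\eta}\int_E\int_{E'}h_2(p,q)\,dp\,dq .
\]
Its law is $\Gamma$-invariant and it satisfies (1).

For (2), recall that $|h|\le K/V$ and that $d\le2R$ on $B\times B$. Replacing $h$ by $h_1$ changes the integral over $B\times B$ by at most $2R\eta KV$. Replacing $h_1$ by $h_2$ changes it by at most $\eta V$, and dividing by $1+\eta$ changes it by at most $\eta KV$. The sum of these errors is at most $K^{-2}V$. The last bound follows from $|h_2|\le K/V$.
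\end{proof}

\section{Gluing along the tree}\label{s:glue}

We divide shells around the walls into cells in Subsection \ref{ss:cells} and define the provisional configuration of a piece in Subsection \ref{ss:prov}. Adjacent pieces are coupled in Subsection \ref{ss:couple}, and Theorem \ref{thm:real} is proved in Subsection \ref{ss:proofreal}.

\subsection{Cells}\label{ss:cells}

Put $\theta=e^{-(4\rho+2)L}$. Choose a $\Gamma$-invariant $\theta$-dense set $\cN\subset\Hn$ that avoids the walls and has at most $C\theta^{-n}$ points in each unit ball. A \emph{net ball} is a ball $B_t(x)$ with $x\in\cN$ and $t\in\theta\mathbb Z\cap[0,R]$.

The \emph{shell} of a side $H$ is
\[
S(H)=\{p\in H:\ r<d(p,\partial H)\le R\}.
\]
Let $\cC(H)$ be the partition of $S(H)$ into the atoms generated by the following balls:
\begin{enumerate}
\item[(a)] the net balls with center outside $H$;
\item[(b)] the balls $B_{R-L}(y)$ with $y\in\cN$ and $d(y,\partial H)\le L+2$.
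\end{enumerate}
We call the atoms \emph{cells}, and we ignore those of volume zero. The partitions are locally finite, and $\gamma\cC(H)=\cC(\gamma H)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item Every cell $Q$ satisfies $\E\, W(Q)^2=|Q|\le V$.
\item Let $B$ be a net ball with center $x$. There are at most $e^{CL}$ sides $H\not\ni x$ for which $B\cap S(H)$ is non-empty. For each of them, $B\cap S(H)$ is a union of at most $e^{CL}$ cells of $\cC(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in S(H)$. On the perpendicular from $p$ to $\partial H$, take the point at distance $L+1$ from $\partial H$. A point of $\cN$ within distance $1$ of it is the center of a ball of type (b) that contains $p$. So every cell lies in a ball of radius $R-L$, and hence contains no linked pair. This proves (1).

If $x\notin H$ and $B\cap S(H)\neq\varnothing$, then $d(x,\partial H)\le2L$ by \eqref{eq:cross}. At most $e^{CL}$ walls come this close to $x$.

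Now suppose that a ball of type (a) or (b), with center $y$, contains a point $p\in S(H)$. Then $d(y,\partial H)\le2L$. Let $z,z'$ be the nearest points of $\partial H$ to $p$ and $y$. Since $d(p,y)\le R$ and $d(p,z)>R-2L$, Lemma \ref{lem:proj} gives $d(z,z')\le2L+C$. Hence $d(y,z)\le4L+C$.

This applies in particular to $B$. So every generating ball that meets $B\cap S(H)$ has its center within $8L+C$ of $x$. The number $m$ of such balls satisfies
\[
m\le Ce^{16\rho L}\theta^{-n}(R/\theta+2)\le e^{CL}.
\]
In the Poincar\'e model they are Euclidean balls, and $m$ Euclidean balls generate at most $Cm^{n+1}$ atoms.
\end{proof}

\subsection{Provisional configurations}\label{ss:prov}

Let $Q$ be a set with $\E\, W(Q)^2=|Q|\le V$. Let $N_Q$ be the non-decreasing function of $W(Q)$ that has the Poisson distribution with mean $|Q|$. We claim that the error $Y=N_Q-|Q|-W(Q)$ satisfies
\begin{equation}\label{eq:quant}
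\|Y\|_2\le CV^{1/3}.
\end{equation}
This is clear if $|Q|\le1$. Otherwise a Poisson variable of mean $|Q|$ is a sum of $\lceil|Q|\rceil$ independent Poisson variables with a common mean in $[\frac12,1]$. The $L^1$ Berry--Esseen theorem \cite{Go} bounds the $L^1$ distance between the distribution functions of $N_Q-|Q|$ and $W(Q)$ by $C$, and for the monotone coupling this distance equals $\E|Y|$. Since $\E Y^4\le C|Q|^2$, H\"older's inequality gives
\[
\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}\le C|Q|^{2/3}.
\]

For a piece $P$, let $\cC_P$ be the union of the partitions $\cC(H)$ over the outer sides $H$ of $P$. It is a partition of $N_R(P)\setminus N_r(P)$. Let $\cD$ be a countable family of disjoint Borel subsets of $N_r(P)$, each bounded and of volume at most $V$. Let $\Pi$ be a Poisson process of intensity one on $\Hn$, independent of $W$. We define a random configuration $\xi_{P,\cD}$ on $N_R(P)$ as follows:
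\begin{itemize}
\item in each $Q\in\cC_P\cup\cD$, place $N_Q$ independent uniform points;
\item on $N_r(P)\setminus\bigcup\cD$, use the points of $\Pi$.
\end{itemize}

\begin{lemma}\label{lem:state}
The law $\mu_P$ of $\xi_{P,\cD}$ does not depend on $\cD$, and its restriction to $N_r(P)$ is Poisson. If $E$ is a union of $m$ members of $\cC_P\cup\cD$, then
\begin{equation}\label{eq:approx}
\big\|\xi_{P,\cD}(E)-|E|-W(E)\big\|_2\le CmV^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:nolink} and Proposition \ref{prop:gauss}(1), the variables $W(Q)$ with $Q\in\cD$ have variance $|Q|$. They are independent of each other and of the family $(W(Q))_{Q\in\cC_P}$. So $\xi_{P,\cD}$ is Poisson on $N_r(P)$, and this part is independent of the remaining part, whose definition does not involve $\cD$. The estimate follows from \eqref{eq:quant}.
\end{proof}

\begin{lemma}\label{lem:base}
If $\xi$ has law $\mu_P$ and $B$ is a net ball with center in $P$, then
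\[
\Big|\,\big\|\xi(B)-|B|\big\|_2-\|W(B)\|_2\Big|\le e^{CL}V^{1/3}.
\]
\end{lemma}

\begin{proof}
Take $\cD=\{B\cap N_r(P)\}$. By Lemma \ref{lem:cells}(2), the ball $B$ is a union of at most $e^{CL}$ members of $\cC_P\cup\cD$. Now apply \eqref{eq:approx}.
\end{proof}

\subsection{Coupling across a wall}\label{ss:couple}

\begin{lemma}\label{lem:couple}
For every wall $\ell$, with adjacent pieces $P$ and $P'$, there is a coupling $(\xi,\xi')$ of $\mu_P$ and $\mu_{P'}$ with the following properties.
\begin{enumerate}
\item $\xi=\xi'$ on $N_r(\ell)$.
\item If $H$ is either side of $\ell$ and $B$ is a net ball with center outside $H$, then
\[
\big\|\xi(B\cap H)-\xi'(B\cap H)\big\|_2\le e^{CL}V^{1/3}.
\]
\end{enumerate}
The family of these couplings is $\Gamma$-equivariant.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be the sides of $\ell$ that are outer for $P$ and $P'$ respectively. Thus $P'$ lies in the closure of $H$. Put
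\[
\cD=\{Q\cap N_r(P):Q\in\cC(H')\},\qquad\cD'=\{Q\cap N_r(P'):Q\in\cC(H)\}.
\]
Let $\xi=\xi_{P,\cD}$ and $\xi'=\xi_{P',\cD'}$, built from the same $W$ and the same $\Pi$ but with independent uniform points. By Lemma \ref{lem:state} this is a coupling of $\mu_P$ and $\mu_{P'}$. The construction is equivariant and treats the two pieces symmetrically.

The set $N_r(\ell)$ lies in $N_r(P)\cap N_r(P')$ and misses all members of $\cD$ and $\cD'$. So both configurations equal $\Pi$ there, which is (1).

By symmetry it suffices to prove (2) for the side $H$. By \eqref{eq:cross} we have $B\cap H\subset N_R(\ell)$, so (1) reduces us to the set $E=B\cap S(H)$. This set is a union of at most $e^{CL}$ cells of $\cC(H)\subset\cC_P$.

We check that $E$ is also a union of at most $e^{CL}$ members of $\cC_{P'}\cup\cD'$. The part $E\cap N_r(P')$ is a union of at most $e^{CL}$ members of $\cD'$. The outer sides $H''\ne H'$ of $P'$ are contained in $H$, and $d(p,\ell)\ge d(p,P')$ for every $p$. Therefore
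\[
E\setminus N_r(P')=\bigcup_{H''\neq H'}B\cap S(H'').
\]
None of these sides contains the center of $B$, so Lemma \ref{lem:cells}(2) applies to the right hand side.

By \eqref{eq:approx}, both $\xi(E)$ and $\xi'(E)$ are now within $e^{CL}V^{1/3}$ of $|E|+W(E)$ in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}\label{ss:proofreal}

Let $(\xi_P)_P$ be the Markov chain indexed by the tree of pieces, with the laws $\mu_P$ at the vertices and the couplings of Lemma \ref{lem:couple} at the edges. That is, we sample $\xi_P$ at a root and then sample each child from its conditional law given its parent. The resulting law does not depend on the root, so it is $\Gamma$-invariant. Note that each edge uses its own copy of $W$; there is no common Gaussian field. Define
\[
X=\sum_P\xi_P|_P .
\]
Almost surely no points lie on walls, so $X$ is a simple point process with $\Gamma$-invariant law.

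Let $B$ be a ball of radius at most $R$ with center $x$ in a piece $P_0$. For a wall $\ell$, let $P_\ell^-$ and $P_\ell^+$ be its adjacent pieces, with $P_\ell^-$ the one closer to $P_0$ in the tree. Let $H_\ell$ be the side of $\ell$ that is outer for $P_\ell^-$. Telescoping along the path from $P_0$ to each piece gives
\begin{equation}\label{eq:tele}
X(E)-\xi_{P_0}(E)=\sum_\ell\big(\xi_{P_\ell^+}-\xi_{P_\ell^-}\big)(E\cap H_\ell),\qquad\forall\, E\subset B .
\end{equation}
Only finitely many walls meet $B$, and all terms are defined because \eqref{eq:cross} gives
\begin{equation}\label{eq:depth}
B\cap H_\ell\subset N_{t-d(x,\ell)}(\ell),\qquad\text{where $t$ is the radius of $B$.}
\end{equation}

\emph{Small balls.} If $t\le r$, then every term on the right of \eqref{eq:tele} vanishes, by \eqref{eq:depth} and Lemma \ref{lem:couple}(1). So $X=\xi_{P_0}$ on $B\subset N_r(P_0)$. Hence $X$ is Poisson in every ball of radius $r$, and in particular $\E X(E)=|E|$ for all $E$.

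\emph{Net balls.} If $B$ is a net ball, then for the same reason only walls with $d(x,\ell)<2L$ contribute to \eqref{eq:tele}. There are at most $e^{CL}$ of them. Lemmas \ref{lem:base} and \ref{lem:couple}(2) give
\[
\Big|\,\big\|X(B)-|B|\big\|_2-\|W(B)\|_2\Big|\le e^{CL}V^{1/3}=V^{1/3+CAc}.
\]
We take $c_0$ so small that this is at most $K^{-3}V^{1/2}$.

\emph{General balls.} Choose a net ball $B'$ whose center and radius are within $\theta$ of those of $B$. The sets $B\setminus B'$ and $B'\setminus B$ have volume at most $C\theta V$ and lie in $B_{R+1}(x)$. This ball is covered by $m\le Ce^{4\rho L}$ balls of radius $r$. In each of them $X$ is Poisson and $W$ is a white noise. Splitting a set $E\subset B_{R+1}(x)$ accordingly, we find that $X(E)-|E|$ and $W(E)$ both have $L^2$ norm at most $\sqrt{m|E|}$. For our two sets this is at most
\[
Ce^{-L}V^{1/2}\le CK^{-4}V^{1/2}.
\]
Hence, for every ball $B$ of radius $t\le R$,
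\[
\Big|\,\big\|X(B)-|B|\big\|_2-\|W(B)\|_2\Big|\le2K^{-3}V^{1/2}.
\]
Together with Proposition \ref{prop:gauss}(2), this gives
\begin{equation}\label{eq:final}
\big|\E(X(B)-|B|)^2-\NV_h(t)\big|\le2K^{-2}V\le V^{1-c}.
\end{equation}

Finally, let $\mu$ be the average of the laws of $gX$ over $g\Gamma\in G/\Gamma$ with respect to the invariant probability measure. It is $G$-invariant and is Poisson in every ball of radius $r\ge(1-\varepsilon)R$. Its number variance $\NV_\mu(t)$ is an average of $\E(X(B)-|B|)^2$ over balls $B$ of radius $t$, so the theorem follows from \eqref{eq:final}. \qed

\section{The Neumann correlation}

In Subsection \ref{ss:neu} we show that the radial Neumann spectrum of $B_R$ is indistinguishable from the Plancherel measure up to distance $2R$. We deduce Theorem \ref{thm:upper} in Subsection \ref{ss:proofupper} and verify Remark \ref{rem:modes} in Subsection \ref{ss:modes}.

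\subsection{A quadrature formula}\label{ss:neu}

The radial eigenfunctions of the Neumann Laplacian on $B_R$ are the functions $\omega_{\lambda_j}$, $j\ge0$, with $\omega_{\lambda_j}'(R)=0$. The constant one has $\lambda_0=i\rho$. The others are orthogonal to it, so
\begin{equation}\label{eq:zeros}
\hat{1_{B_R}}(\lambda_j)=0,\qquad j\ge1 .
\end{equation}
Since $\omega_\lambda>0$ for imaginary $\lambda$, we may take $\lambda_j>0$ for $j\ge1$. Put $w_j=\|\omega_{\lambda_j}\|_{L^2(B_R)}^{-2}$, so that $w_0=1/V$. The next lemma is a form of the finite propagation speed of waves.

\begin{lemma}\label{lem:quad}
If $F$ is smooth, radial and supported in the open ball of radius $2R$, then
\[
\sum_{j\ge0}w_j\hat F(\lambda_j)=F(o).
\]
\end{lemma}

\begin{proof}
Parseval's identity on $B_R$ gives the formula for $F=f*g$, where $f,g$ are smooth, radial and supported in the open ball of radius $R$. Taking $f=g=\psi_\Lambda$ with $\Lambda$ large shows that $\sum_{|\lambda_j|\le\Lambda}w_j$ grows at most polynomially. Through the Abel transform, the difference of the two sides of the formula therefore defines an even distribution $\mathcal E$ on $\mathbb R$.

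This distribution annihilates the convolution of any two even test functions on $(-R,R)$. So $\mathcal E(s+t)+\mathcal E(s-t)=0$ on $(-R,R)^2$. In other words, $\mathcal E(u)+\mathcal E(v)=0$ for $|u|+|v|<2R$. Differentiating in $u$ shows that $\mathcal E$ is constant on $(-2R,2R)$, and the constant must be zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{ss:proofupper}

Let $c_0$ be as in Theorem \ref{thm:real}. Put $\Lambda=V^{c_0/(2n)}$ and
\[
k=\sum_{j\ge1}w_j\,\hat\phi_\Lambda(\lambda_j)\,\omega_{\lambda_j},\qquad h=k-\phi_\Lambda .
\]
The function $k$ is continuous and positive-definite. Convolution by the probability density $\phi_\Lambda$ has norm at most one. So $h$ is admissible.

For $t<2R-2/\Lambda$, apply Lemma \ref{lem:quad} to the convolution of $\phi_\Lambda$ with the uniform probability measure on the sphere of radius $t$. This gives $k(t)+1/V=\phi_\Lambda(t)$, that is,
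\[
h(t)=-1/V,\qquad 0\le t<2R-2/\Lambda .
\]
In particular $k(0)\le C\Lambda^n$. By \eqref{eq:Xi}, for $t\ge 2R-2/\Lambda$ we have
\[
|h(t)|=|k(t)|\le C\Lambda^n(1+t)e^{-\rho t}.
\]
Hence \eqref{eq:hyp} holds with $c=c_0$ for large $R$.

By \eqref{eq:zeros}, the function $k$ contributes nothing to $\NV_h(R)$. Since $\phi_\Lambda*1_{B_R}=1$ on $B_{R-2/\Lambda}$, we obtain
\[
\NV_h(R)=\int_{B_R}\big(1-\phi_\Lambda*1_{B_R}\big)\le|B_R\setminus B_{R-2/\Lambda}|\le CV/\Lambda .
\]
Theorem \ref{thm:real} now provides a process with $\NV_\mu(R)\le CV/\Lambda+V^{1-c_0}$. This proves Theorem \ref{thm:upper} with $c=c_0/(3n)$. \qed

\subsection{Suppressed modes}\label{ss:modes}

Let $\mu$ and $c$ be as in Theorem \ref{thm:upper}, and now put $\Lambda=V^{c/(n+3)}$. The set
\[
E=\{\lambda\in[\Lambda,2\Lambda]:\ |\sin(\lambda R-\alpha)|\ge\Lambda^{-1/2}\}
\]
misses a fraction $O(\Lambda^{-1/2})$ of the interval. By \eqref{eq:asy2} we have $\hat{1_{B_R}}^{\,2}\ge C^{-1}V\Lambda^{-n-2}$ on $E$. Therefore $\sigma(E)\le C\Lambda^{n+2}V^{-c}=C/\Lambda$, as claimed in Remark \ref{rem:modes}.

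\section{A lower bound at every radius}

We prove Theorem \ref{thm:lower}. If the variance at radius $R$ were too small, the diffraction would concentrate near the zeros of \eqref{eq:asy2}. The pair correlation would then have a sharp peak or trough at distance $2R$, and we rule this out using its positivity. In this section $c_M,C_M>0$ depend only on $n$ and $M$, and may change from line to line.

\subsection{Growth of the diffraction measure}

For $\Lambda\ge2$, the ball $B_1$ contains at least $\Lambda^n/C$ disjoint balls of radius $1/\Lambda$. So $\E X(B_{1/\Lambda})^2\le CM\Lambda^{-n}$. Since $X$ is a counting measure, we also have $\E X(\psi_\Lambda)^2\ge\|\psi_\Lambda\|_2^2$. For large $\Lambda$ it follows that
\begin{equation}\label{eq:mass}
C^{-1}\Lambda^n\le\Var\, X(\psi_\Lambda)=\int\hat\phi_\Lambda\,d\sigma\le CM\Lambda^n .
\end{equation}
The upper bound and the lower bound on $\hat\phi_\Lambda$ stated after \eqref{eq:bump} give
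\begin{equation}\label{eq:growth}
\sigma(\{|\lambda|\le\Lambda\})\le C_M\Lambda^n,\qquad\forall\,\Lambda\ge1 .
\end{equation}

Define a measure on $[1,\infty)$ by
\[
d\tau_\Lambda(\lambda)=\Lambda^{-\rho-1}\lambda^{-\rho}\,\hat\phi_\Lambda(\lambda)\,d\sigma(\lambda).
\]
Since $n-\rho=\rho+1>1$, a dyadic summation using \eqref{eq:bump} and \eqref{eq:growth} gives
\begin{equation}\label{eq:mom}
\int\big(1+(\lambda/\Lambda)^2\big)\,d\tau_\Lambda\le C_M,\qquad\int\lambda^{-1}\,d\tau_\Lambda\le C_M/\Lambda .
\end{equation}
By the same two estimates, the frequencies outside $[\beta\Lambda,\Lambda/\beta]$ contribute at most $C_M\beta\Lambda^n$ to the integral in \eqref{eq:mass}, provided that $\beta\le1$ and $\beta\Lambda\ge1+\rho$. Taking $\beta$ small in terms of $M$, we obtain for large $\Lambda$
\begin{equation}\label{eq:mom2}
\int d\tau_\Lambda\ge c_M,\qquad\int(\lambda/\Lambda)\,d\tau_\Lambda\ge c_M .
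\end{equation}

Finally, insert \eqref{eq:asy1} in \eqref{eq:G}. The imaginary frequencies and those in $[0,1)$ contribute $O(C_M)$. So for $t\ge1$,
\begin{equation}\label{eq:Gexp}
G_\Lambda(t)=O(C_M)+a_n\frac{\Lambda^{\rho+1}}{(\sinh t)^{\rho}}\Big(\int\cos(\lambda t-\alpha)\,d\tau_\Lambda+O(C_M/\Lambda)\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}

Put $\Lambda_0=V^{1/(\rho+1)}$ and $\Lambda=T\Lambda_0$, where $T\ge4$ will be chosen in terms of $n$ and $M$. Let $|t-2R|\le1$, so that $(\sinh t)^\rho\asymp V$. By \eqref{eq:mom} and \eqref{eq:Gexp} we have $G_{\Lambda_0}(t)\le C_M$.

Let $d(o,y)=t$, and consider the mean of $\phi_\Lambda(d(y,\cdot))$ over the sphere of radius $u$ around $o$. By \eqref{eq:bump}, it is at most $C\Lambda e^{-2\rho t}$, and it vanishes unless $|u-t|\le2/\Lambda$. The corresponding mean of $\phi_{\Lambda_0}$ is at least $C^{-1}\Lambda_0e^{-2\rho t}$ when $|u-t|\le1/(2\Lambda_0)$. Since $\nu$ is positive and radial, we conclude that
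\[
0\le G_\Lambda(t)\le CT\,G_{\Lambda_0}(t)\le C_MT .
\]
The factor in front of the bracket in \eqref{eq:Gexp} is of order $T^{\rho+1}$. Hence
\begin{equation}\label{eq:small}
\Big|\int\cos(\lambda t-\alpha)\,d\tau_\Lambda\Big|\le C_M\big(T^{-\rho}+\Lambda^{-1}\big),\qquad|t-2R|\le1 .
\end{equation}

Next consider the function
\[
F(v)=\int\cos(\lambda v/\Lambda+\alpha)\,d\tau_\Lambda .
\]
By \eqref{eq:mom2} we have $|F(0)|+|F'(0)|\ge c_M$, and by \eqref{eq:mom} we have $|F''|\le C_M$. So $|F(v)|\ge c_M$ for some $|v|\le1$. These constants do not depend on $T$. For $t=2R+v/\Lambda$ we have
\[
\big|\cos(\lambda t-\alpha)-\cos(\lambda v/\Lambda+\alpha)\big|\le2\,|\sin(\lambda R-\alpha)| .
\]
Fix $T$ large in terms of $n$ and $M$. For large $R$, comparing $|F(v)|\ge c_M$ with \eqref{eq:small} gives $\int|\sin(\lambda R-\alpha)|\,d\tau_\Lambda\ge c_M$. By the Cauchy--Schwarz inequality and \eqref{eq:mom},
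\begin{equation}\label{eq:sin}
\int\sin^2(\lambda R-\alpha)\,d\tau_\Lambda\ge c_M .
\end{equation}

By \eqref{eq:asy2}, for $\lambda\ge1$,
\[
\sin^2(\lambda R-\alpha)\le CV^{-1}\lambda^{2\rho+2}\,\hat{1_{B_R}}(\lambda)^2+C\lambda^{-2}.
\]
By \eqref{eq:bump} we have $\lambda^{\rho+2}\hat\phi_\Lambda(\lambda)\le C\Lambda^{\rho+2}$, and so $\lambda^{2\rho+2}\,d\tau_\Lambda\le C\Lambda\,d\sigma$. Thus \eqref{eq:sin} and \eqref{eq:mom} yield
\[
c_M\le\frac{C\Lambda}{V}\,\NV_\mu(R)+\frac{C_M}{\Lambda}.
\]
For large $R$ we conclude that
\[
\NV_\mu(R)\ge c_M\frac{V}{\Lambda_0}=c_MV^{\frac{\rho}{\rho+1}}=c_MV^{\frac{n-1}{n+1}} ,
\]
which proves Theorem \ref{thm:lower}. \qed

\end{document}
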